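# Rounding Rooted Triplets in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rooted triplet $ab|c$ asks that, in a rooted binary tree, the leaves $a$ and $b$ have a common ancestor that is not an ancestor of $c$. A random tree satisfies one third of any collection of triplets. Beating the ratio $1/3$ by a constant is NP-hard under the Unique Games Conjecture. We show that this barrier disappears in subexponential time: for every $\delta>0$, there is a $(1/3+\varepsilon(\delta))$-approximation algorithm that runs in time $2^{O(n^\delta)}$ on all weighted instances with $n$ leaves. This gives an analogue for tree reconstruction of the Arora–Barak–Steurer algorithm for Unique Games.

The algorithm rounds a sum-of-squares relaxation. Its analysis rests on a combinatorial property of any three placements of a triplet in a common tree. Either recombining them does at least as well as a random tree, or two of them exhibit a pattern that hyperplane rounding can exploit. The property does not depend on the depth of the tree.

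## 1 Introduction

Assembling a tree from small pieces is a basic task in phylogenetics and hierarchical clustering. In *Maximum Rooted Triplet Consistency*, the input is a weighted collection of triplets on a set $V$ of $n$ leaves. The goal is a rooted binary tree on $V$ that satisfies as much weight as possible. We normalize the total weight to $1$ and write $\mathrm{OPT}$ for the optimum.

If $\mathrm{OPT}=1$, the algorithm of Aho, Sagiv, Szymanski and Ullman [ASSU81] finds an optimal tree in polynomial time. In general, dynamic programming solves the problem in time $3^n\,\mathrm{poly}(n)$ [Wu04]. The known polynomial-time algorithms [GJLÖ99, BGJ10] have ratio $1/3+o(1)$, essentially that of a random tree.

Chatziafratis and Makarychev [CM23] explained this lack of progress. Under the Unique Games Conjecture, for every $\varepsilon>0$ it is NP-hard to distinguish $\mathrm{OPT}\ge1-\varepsilon$ from $\mathrm{OPT}\le1/3+\varepsilon$. A proof of the conjecture has recently been announced [Ope26]. Better guarantees are known for restricted inputs, such as dense instances [JLL15] and instances with random noise [CMA21]. For the refutation of random instances, see [ACLM26].

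**Prior Works and Subexponential Time.** Unique Games hardness leaves room for algorithms much faster than exhaustive search. Arora, Barak and Steurer [ABS15] gave an algorithm for $(1-\varepsilon)$-satisfiable Unique Games that runs in time $\exp(n^{\mathrm{poly}(\varepsilon)})$. They asked whether problems whose hardness derives from Unique Games have similar algorithms. For several central problems this is still open, and the main proposed route for Sparsest Cut was recently refuted [EO26].

Their method cuts the constraint graph into pieces with few small Laplacian eigenvalues. Each piece is then solved by subspace enumeration, or by conditioning a semidefinite relaxation [BRS11, GS11]. Both ways of solving a piece use the fact that the label of one vertex determines the labels of its neighbors. Triplets lack this property, since the position of $a$ in the tree says little about the position of $c$. Different triplets may also be resolved at unboundedly many different depths, so that no single level of the optimal tree resolves a constant fraction of them.

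**This Work.** We answer the following question.

> *Can an algorithm running in time $2^{n^\delta}$ beat the ratio $1/3$ by a constant on every triplet instance?*

**Theorem 1.** For every $\delta\in(0,1]$ there are $\varepsilon(\delta)\ge 2^{-2^{O(1/\delta)}}$ and a randomized algorithm with running time $2^{O_\delta(n^\delta)}$, times a polynomial in the input length, with the following guarantee. Given any weighted triplet instance on $n$ leaves, it outputs a tree of expected value at least
$$\mathrm{OPT}/3+\varepsilon(\delta).$$
In particular, its approximation ratio is at least $1/3+\varepsilon(\delta)$.

To our knowledge, no constant improvement over $1/3$ was known even in time $2^{n^{0.99}}$. The theorem also constrains hardness proofs. The exponent of any polynomial-size reduction from 3SAT to the gap problem of [CM23] must tend to infinity as $\varepsilon\to0$, unless 3SAT has randomized $2^{n^\delta}$-time algorithms for all $\delta>0$.

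The main step is a guarantee in terms of the spectrum. The *constraint graph* of a multiset of $m$ triplets is the multigraph with a triangle on $\{a,b,c\}$ for each triplet $ab|c$, so it has $3m$ edges. For a multigraph $H$, let $\mathrm{rank}_\gamma(H)$ be the number of eigenvalues below $\gamma$ of its normalized Laplacian. Isolated vertices are always discarded.

**Theorem 2.** Suppose we are given a multiset of $m$ triplets and a subgraph $H$ of its constraint graph with $3\rho m$ edges and $\mathrm{rank}_\gamma(H)\le r$, where $r\ge1$ and $\gamma\in(0,1]$. In randomized time $n^{O(r\log n)}\mathrm{poly}(m)$ we can find a tree of expected value at least
$$\mathrm{OPT}/3+10^{-14}(\gamma\rho)^3.$$

For example, $1/3$ can be beaten in quasi-polynomial time whenever the constraint graph has a constant spectral gap. We have not optimized the constants. We do not know whether $\varepsilon(\delta)$ can be made polynomial in $\delta$, and our proof does not cover unrooted quartets.

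**Key Idea: Recombining Three Solutions.** Suppose that every leaf has a distribution over positions in one large tree, and that we place the leaves independently. For a given triplet, this amounts to drawing three solutions and taking $a$, $b$ and $c$ from different ones. There are six ways to do so. We show that at least two of the six satisfy the triplet, unless two of the solutions *clash*. The probability of a clash is measured by a positive semidefinite matrix, so hyperplane rounding gains whenever clashes make independent rounding lose.

The use of independent samples from a pseudo-distribution is due to Bafna, Barak, Kothari, Schramm and Steurer [BBKSS21]. Bafna, Hsieh and Kothari [BHK24] combined a statement about three samples with conditioning to find independent sets in expanders. Choosing the top split of a tree by a Max-Cut computation goes back to Snir and Rao [SR06].

## 2 Technical Overview

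**Polynomial Formulation and SoS Relaxation.** Every binary tree with $n$ leaves embeds in a fixed tree whose leaf set $\Sigma$ has size $O(n^2)$. A solution is therefore an assignment of labels $X_u\in\Sigma$ to the leaves $u\in V$. We optimize over *pseudo-distributions* on such assignments. These provide consistent joint distributions for small sets of labels, and their second moments are positive semidefinite. For this overview, assume that every triplet holds with probability $1$.

### 2.1 Two Roundings That Compensate for Each Other

Take two independent samples. The *fork* of a leaf $u$ records the node at which its two positions diverge, and which sample goes left. The leaves with a given fork are those that lie in one subtree in the first sample and in its sibling in the second.

If $ab|c$ holds, every subtree containing $a$ and $c$ also contains $b$. So if $a$ and $c$ have the same fork, then $b$ has it too. Partitioning the leaves by their forks thus never groups the wrong pair of a triplet. It may group the right pair and leave out $c$, and this is what we call a clash.

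Let $f$ be the probability of a clash. Hyperplane rounding of the matrix of fork collision probabilities satisfies the triplet with probability $1/3+\Omega(f)$. Independent rounding satisfies it with probability at least $1/3+\Omega(\kappa^3)-O(f)$, where $\kappa$ is the largest probability with which a fixed subtree splits $\{a,b,c\}$. A fixed mixture of the two achieves $1/3+\Omega(\kappa^3)$ on every triplet.

### 2.2 Rounding on Graphs of Low Threshold Rank

It remains to show that $\kappa$ is not too small on average. For each leaf $u$ we choose a subtree that contains $u$ with probability between $1/8$ and $1/2$. Let $B_u$ be the indicator of this event. The choice is stable: the three bits of a triplet agree with probability $1-O(\kappa)$.

After conditioning on a few labels, the bits of two random leaves are almost uncorrelated. If they also nearly always agreed along edges, the graph would have many small eigenvalues. This proves Theorem 2.

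### 2.3 Rounding on General Graphs

Following [ABS15], we repeatedly cut off small non-expanding sets until a graph of low rank remains. We cannot simply round this remainder on its own, because the triplets lost in cutting may outweigh the gain.

Instead, if the remainder has many edges, we apply Theorem 2 to the *uncut* instance, with the remainder as $H$. Otherwise we recurse on the small sets. The parameters increase from level to level, so that the gain at any level exceeds all the earlier losses.

## 3 Preliminaries

**Notation.** For a finite binary word $w$, the *cylinder* $[w]$ is the set of infinite binary strings with prefix $w$. Two cylinders are either nested or disjoint. For nonempty $w$, its *sibling* $\bar w$ is obtained by flipping the last bit.

For a loopless multigraph $H$, we write $d_u$ for the degrees, $D$ for their diagonal matrix, and $\mathrm{vol}(S)=\sum_{u\in S}d_u$. Thus $\mathrm{vol}(H)=2|E(H)|$. The stationary distribution is $\pi_H(u)=d_u/\mathrm{vol}(H)$. The normalized Laplacian is $\mathcal L=I-D^{-1/2}A_HD^{-1/2}$. Entropy and mutual information use natural logarithms.

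### 3.1 Basic Facts on Trees

For strings $x,y,z$, write $xy|z$ if some word is a prefix of $x$ and $y$ but not of $z$. Assigning distinct infinite strings to the leaves defines a rooted binary tree, namely their trie with unary nodes suppressed. Its triplets are given by this relation. Independent uniform strings satisfy each triplet with probability $1/3$, by symmetry.

Universal trees of polynomial size are known; see [GKŁPS18]. We include a short construction.

**Fact 3.1.** One can construct in polynomial time a prefix-free set $\Sigma$ of at most $4n^2$ words with the following property. Every rooted binary tree on $V$ has an assignment $X\in\Sigma^V$ such that $ab|c$ holds in the tree if and only if $X_aX_b|X_c$.

*Proof.* We define trees $U_k$ and lists of trees $P_k$. Let $U_0$ be a leaf and $P_0$ the empty list. The tree $U_k$ consists of a path whose side subtrees are the members of $P_{k-1}$, in order, followed by a node with two copies of $U_{k-1}$ below it. Let $P_k$ be the concatenation $(P_{k-1},U_k,P_{k-1})$.

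We claim that every tree with at most $2^k$ leaves has a subdivision inside $U_k$, and that every list of trees with fewer than $2^k$ leaves in total embeds in $P_k$ in order. We use induction on $k$.

For a tree with more than $2^{k-1}$ leaves, take the deepest node with more than $2^{k-1}$ leaves below it. Its two subtrees fit in $U_{k-1}$, and the side subtrees above it fit in $P_{k-1}$. For a list with at least $2^{k-1}$ leaves, put into $U_k$ the first tree at which the running total reaches $2^{k-1}$. The parts before and after it fit in $P_{k-1}$. Smaller trees and lists fit by induction.

The total number of leaves in $U_k$ and $P_k$ is $4^k$. Take $k=\lceil\log_2n\rceil$ and let $\Sigma$ be the set of addresses of the leaves of $U_k$. ∎

### 3.2 Background on Sum-of-Squares

We use variables $x_{u,\sigma}$, indicating $X_u=\sigma$, with the constraints
$$x_{u,\sigma}^2=x_{u,\sigma},\qquad x_{u,\sigma}x_{u,\sigma'}=0\ \ (\sigma\ne\sigma'),\qquad \sum_{\sigma}x_{u,\sigma}=1.$$
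A pseudo-distribution of even degree $d$ is a linear functional $\widetilde{\mathbb E}$ on polynomials of degree at most $d$. It respects these constraints, maps $1$ to $1$, and is nonnegative on squares. We need the following standard facts [Las01, BRS11].

1. It induces consistent probability distributions on the labels of any $d/2$ leaves.
2. Conditioning on an event $X_u=\sigma$ of positive probability gives a pseudo-distribution of degree $d-2$. Its local distributions are the conditional ones.
3. A linear objective can be maximized over such functionals in time $(n|\Sigma|)^{O(d)}$.

The fraction of satisfied triplets is a cubic polynomial. By Fact 3.1, its maximum pseudo-expectation is at least $\mathrm{OPT}$. As usual we suppress exponentially small numerical errors, which the slack in our final constant absorbs.

**Padding.** It is convenient to remove atoms. Let $Y_u$ be the word $X_u$ followed by an infinite uniformly random string, chosen independently for each $u$. The law $\mu_u$ of $Y_u$ has no atoms. Since $\Sigma$ is prefix-free, $X_aX_b|X_c$ implies $Y_aY_b|Y_c$.

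**Fact 3.2.** For bounded functions $g_u$, put $\bar g_u(X_u)=\mathbb E[g_u(Y_u)\mid X_u]$. Then
$$\mathbb E[g_u(Y_u)g_v(Y_v)]=\widetilde{\mathbb E}[\bar g_u(X_u)\bar g_v(X_v)]+\mathbf 1_{u=v}\,\mathbb E\,\mathrm{Var}(g_u(Y_u)\mid X_u).$$
As matrices indexed by $u,v$, both terms on the right are positive semidefinite.

*Proof.* The identity follows from the independence of the paddings. The first matrix is positive semidefinite because $\widetilde{\mathbb E}$ is nonnegative on squares. The second is diagonal and nonnegative. ∎

### 3.3 Conditioning Pseudo-distributions

We use the correlation reduction lemma of [BRS11, RT12].

**Lemma 3.3.** Fix a pseudo-distribution of degree at least $2\ell+2$ and a distribution $\pi$ on $V$. Choose $t\in\{0,\dots,\ell-1\}$ uniformly and $v_1,\dots,v_t\sim\pi$ independently. Sample the labels of these leaves and condition on them. Then the expected value of $\mathbb E_{u,v\sim\pi}I(X_u;X_v)$ after conditioning is at most $\ln|\Sigma|/\ell$.

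*Proof.* For any $u,v_1,\dots,v_\ell$, the chain rule gives
$$\sum_{t<\ell}I(X_u;X_{v_{t+1}}\mid X_{v_1},\dots,X_{v_t})\le\ln|\Sigma|.$$
Average over independent choices of these leaves from $\pi$. ∎

For functions $g,g'$ with values in $[0,1]$, Pinsker's inequality gives
$$\mathrm{Cov}\big(g(X_u),g'(X_v)\big)^2\le\tfrac12I(X_u;X_v).\tag{1}$$
This includes the case $u=v$.

## 4 Triplets on Graphs of Low Threshold Rank

This section proves Theorem 2. If $H$ has no edges, a random tree suffices. Otherwise we run the following algorithm.

> **Algorithm 1 (Round a triplet instance).**
>
> **Input:** A multiset of triplets, the subgraph $H$, and the rank bound $r$.
>
> **Output:** A rooted binary tree.
>
> **Operation:**
> 1. Let $\ell=\lceil200\,r\ln|\Sigma|\rceil$. Find an optimal pseudo-distribution of degree $2\ell+6$.
> 2. Condition it as in Lemma 3.3, with $\pi=\pi_H$.
> 3. With probability $1/16$, use *independent rounding*: give each leaf $u$ an independent string drawn from $\mu_u$.
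> 4. Otherwise use *cut rounding*: draw a centered Gaussian vector $g$ with covariance $(K+I)/2$, where $K$ is defined in (2) below. Give $u$ the bit $\mathbf 1[g_u>0]$ followed by an independent uniform string.
> 5. Output the tree defined by the strings.

The running time is $n^{O(r\log n)}\mathrm{poly}(m)$. The strings are generated only as far as is needed to separate them. From here on, the distributions of $X$ and $Y$ refer to the pseudo-distribution after Step 2.

### 4.1 Multiple Samples: Forks and Clashes

Call a triple $(a,b,c)$ of infinite strings *valid* if $ab|c$. In a valid triple, a cylinder containing $c$ and one of $a,b$ contains all three. Indeed, it meets the cylinder witnessing $ab|c$ and is not contained in it, so it must contain it.

When we consider several triples, we assume that strings from different triples are distinct. This holds almost surely for independent samples.

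**Definition 4.1.** For distinct strings $y,y'$, let $\mathrm{fork}(y,y')$ be the unique word $w$ with $y\in[w]$ and $y'\in[\bar w]$. Two triples $(a,b,c)$ and $(a',b',c')$ *clash* if
$$\mathrm{fork}(a,a')=\mathrm{fork}(b,b')\ne\mathrm{fork}(c,c').$$

Clashing is symmetric in the two triples. We will detect it through the following sufficient condition:
$$a,b\in[w],\qquad c\notin[w],\qquad a',b'\in[\bar w].\tag{$*$}$$

**Lemma 4.2.** Suppose that two triples are valid and that $\mathrm{fork}(c,c')$ equals one of $\mathrm{fork}(a,a')$ and $\mathrm{fork}(b,b')$. Then all three forks are equal.

*Proof.* Let $w=\mathrm{fork}(c,c')$. The cylinder $[w]$ contains $c$ and one of $a,b$, so it contains all three. Likewise $[\bar w]$ contains $a',b',c'$. ∎

The *pattern* of a triple in a cylinder is the set of roles, among $\mathsf a,\mathsf b,\mathsf c$, whose strings lie in that cylinder. A pattern is *proper* if it has one or two roles. The next lemma is the combinatorial core of the paper.

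**Lemma 4.3 (Recombination).** Let $(a_i,b_i,c_i)$, for $i=1,2,3$, be valid triples, no two of which clash. Let $N$ be the number of orderings $(i,j,k)$ of $\{1,2,3\}$ for which $a_ib_j|c_k$. Then:

1. $N\ge2$.
2. If the three triples have the same proper pattern in some cylinder, then $N\ge3$.

*Proof.* For the first claim, let $z$ be the longest common prefix of the nine strings. By validity, $a_i$ and $b_i$ lie below the same child of $z$ for each $i$.

Suppose that some triple $k$ is split at $z$. That is, $a_k,b_k\in[w]$ and $c_k\in[\bar w]$ for a child $w$ of $z$. By $(*)$, no other pair $a_j,b_j$ lies in $[\bar w]$. So all the $a$'s and $b$'s lie in $[w]$, and both orderings ending in $k$ count.

If no triple is split at $z$, then two triples lie below one child and the remaining triple $k$ lies below the other. Again both orderings ending in $k$ count.

For the second claim, let $[w]$ be the cylinder. For $y\notin[w]$, let $h(y)$ be the length of the longest common prefix of $y$ and $w$. Validity excludes the patterns $\{\mathsf a,\mathsf c\}$ and $\{\mathsf b,\mathsf c\}$, which leaves the following cases.

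- *Pattern $\{\mathsf a,\mathsf b\}$.* The cylinder $[w]$ witnesses all six orderings.

- *Pattern $\{\mathsf a\}$.* Here $a_ib_j|c_k$ holds exactly when $h(b_j)>h(c_k)$. In particular $h(b_j)>h(c_j)$ for all $j$. Given an unordered pair of indices, name them $j,k$ so that $h(c_k)\le h(c_j)$. Then $h(b_j)>h(c_k)$, so the ordering $(i,j,k)$ counts. The three pairs give three different orderings. The pattern $\{\mathsf b\}$ is symmetric.

- *Pattern $\{\mathsf c\}$.* Let $w_i$ consist of the first $h(a_i)+1$ bits of $a_i$. Then $\bar w_i$ is a prefix of $w$, and validity gives $b_i\in[w_i]$. If $h(a_i)<h(a_j)$, then $a_j,b_j\in[\bar w_i]$, so triples $i$ and $j$ clash by $(*)$. Hence $w_1=w_2=w_3$, and this word witnesses all six orderings. ∎

### 4.2 Splitting Implies an Advantage

For an input triplet $e=ab|c$, define three numbers:

- $\beta_e$ is the probability that $(Y_a,Y_b,Y_c)$ is not valid.
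- $f_e$ is the probability that two independent copies of this triple clash.
- $\kappa_e$ is the supremum, over words $w$, of the probability that the triple has a proper pattern in $[w]$.

**Lemma 4.4.** Independent rounding satisfies $e$ with probability at least
$$\frac13+\frac{\kappa_e^3}{216}-\frac32(\beta_e+f_e).$$

*Proof.* Draw three independent copies of $(Y_a,Y_b,Y_c)$ and define $N$ as in Lemma 4.3. For every ordering, $(a_i,b_j,c_k)$ has law $\mu_a\times\mu_b\times\mu_c$. So the probability in question equals $\mathbb E[N]/6$.

Let $\mathcal B$ be the event that some copy is invalid or that two copies clash. Then $\Pr[\mathcal B]\le3\beta_e+3f_e$.

Fix a word $w$, and let $\kappa$ be the probability of a proper pattern in $[w]$. Let $\mathcal E$ be the event that all three copies have the same proper pattern there. There are six proper patterns, so convexity gives $\Pr[\mathcal E]\ge\kappa^3/36$.

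By Lemma 4.3, we always have $N\ge2+\mathbf 1_{\mathcal E}-3\cdot\mathbf 1_{\mathcal B}$. Take expectations and then the supremum over $w$. ∎

For cut rounding, let $(Y'_u,Y'_v)$ be an independent copy of $(Y_u,Y_v)$. Put $P^w_{uv}=\Pr[Y_u,Y_v\in[w]]$ and define
$$K_{uv}=\Pr\big[\mathrm{fork}(Y_u,Y'_u)=\mathrm{fork}(Y_v,Y'_v)\big]=\sum_{w\ne\emptyset}P^w_{uv}P^{\bar w}_{uv}.\tag{2}$$

Each $P^w$ is positive semidefinite by Fact 3.2. So $K$ is positive semidefinite by the Schur product theorem, and it has unit diagonal. It is also computable in polynomial time. Only prefixes and extensions of words in $\Sigma$ contribute to (2). For $u\ne v$, the proper extensions of $\sigma\in\Sigma$ contribute a geometric series with sum $\Pr[X_u=X_v=\sigma]^2/7$.

**Lemma 4.5.** Cut rounding satisfies $e$ with probability at least
$$\frac13+\frac{f_e}{10}-\frac{\beta_e}4.$$

*Proof.* Let $s_u=\mathrm{sign}(g_u)$. Given the signs, the triplet is satisfied with probability
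$$\mathbf 1[s_a=s_b\ne s_c]+\tfrac13\mathbf 1[s_a=s_b=s_c]=\tfrac13+\tfrac16(2s_as_b-s_as_c-s_bs_c).$$
Put $\phi(t)=\arcsin(t/2)$. For $u\ne v$, the usual formula for hyperplane rounding [GW95] gives $\mathbb E[s_us_v]=\frac2\pi\phi(K_{uv})$.

Let $q$ be the probability that the forks of $a$, $b$ and $c$ are all equal. Then $K_{ab}=q+f_e$. By Lemma 4.2, both $K_{ac}$ and $K_{bc}$ lie in $[q,q+2\beta_e]$. On $[0,1]$, the derivative of $\phi$ lies in $[1/2,1/\sqrt3]$. So the success probability minus $1/3$ equals
$$\frac{2\phi(K_{ab})-\phi(K_{ac})-\phi(K_{bc})}{3\pi}\ge\frac1{3\pi}\Big(f_e-\frac{4\beta_e}{\sqrt3}\Big)\ge\frac{f_e}{10}-\frac{\beta_e}4.\qquad∎$$

Mixing the two bounds with weights $1/16$ and $15/16$ cancels $f_e$. The resulting coefficient of $\beta_e$ is $-21/64\ge-1/3$, which gives the following.

**Corollary 4.6.** For every outcome of Step 2, Algorithm 1 satisfies $e$ with probability at least
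$$\frac{1-\beta_e}3+\frac{\kappa_e^3}{3456}.$$

### 4.3 Low Threshold Rank Implies Splitting

Let $\mu$ be an atomless distribution on strings, and let $p\in[1/8,1/4]$. Descend from the empty word as follows. At $z$, move to $z0$ if $\mu[z0]>p$. Otherwise move to $z1$ if $\mu[z1]>p$. Otherwise stop.

The descent terminates because $\mu$ has no atoms. Let $S_\mu(p)$ be the cylinder where it stops. Its mass lies in $(p,2p]\subseteq(1/8,1/2]$.

**Lemma 4.7.** Let $\mu,\nu$ be atomless, with $|\mu[w]-\nu[w]|\le\kappa$ for every word $w$. For uniform $p\in[1/8,1/4]$,
$$\mathbb E_p\ \mu\big(S_\mu(p)\,\triangle\,S_\nu(p)\big)\le154\,\kappa.$$

*Proof.* We may assume $\kappa\le1/40$, since otherwise the bound exceeds $1$. Call $w$ *heavy* if $\mu[w]\ge1/10$. Any word of mass greater than $p$ under either measure is heavy.

For a nonempty heavy word $w$, put $\omega(w)=1$ if $\bar w$ is heavy, and $\omega(w)=\mu[\bar w]$ otherwise. The heavy words form a finite tree with at most $10$ leaves, so at most $9$ words have two heavy children. The non-heavy siblings of heavy words have disjoint cylinders. Therefore
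$$\sum_w\omega(w)\le18+1=19.$$

Call $w$ *disputed* if exactly one of $\mu[w]$ and $\nu[w]$ exceeds $p$. A disputed word is heavy, and a fixed word is disputed with probability at most $8\kappa$.

Suppose the two descents differ, and let $z$ be their last common word. We claim that the symmetric difference has $\mu$-mass at most $\omega(w)+2\kappa$ for some disputed $w$.

- If the descents move to different children of $z$, then $z0$ is disputed and $z1$ is heavy. So $\omega(z0)=1$, and the claim holds.
- Otherwise one descent stops at $z$, while the other moves to a child $w$ and ends at some $w'$ extending $w$. Then $w$ is disputed, $\mu[w]\le p+\kappa$, and $\mu[w']>p-\kappa$. Hence $\mu([z]\setminus[w'])\le\mu[\bar w]+2\kappa\le\omega(w)+2\kappa$.

The expectation is thus at most $2\kappa+8\kappa\cdot19=154\kappa$. ∎

Define $B_u=\mathbf 1[Y_u\in S_{\mu_u}(p)]$, using the same $p$ for all leaves. For every $p$ we have $\mathrm{Var}(B_u)\ge7/64>1/10$.

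Let $u,v$ be two leaves of a triplet $e$. Any fixed cylinder contains exactly one of $Y_u,Y_v$ with probability at most $\kappa_e$. So Lemma 4.7 applies to $\mu_u$ and $\mu_v$. Comparing both bits with $\mathbf 1[Y_u\in S_{\mu_v}(p)]$ gives
$$\mathbb E_p\Pr[B_u\ne B_v]\le154\kappa_e+\kappa_e=155\,\kappa_e.\tag{3}$$

**Lemma 4.8.** In expectation over Step 2, $\ \frac1m\sum_e\kappa_e\ge\gamma\rho/1550$.

*Proof.* On the vertices of $H$, let $C_{uv}=\mathbb E_p\mathrm{Cov}(B_u,B_v)$. Apply Fact 3.2 to the centered bits to write $C=C'+C''$. Here $C''$ is diagonal and nonnegative. The matrix $C'$ is positive semidefinite, with entries
$$C'_{uv}=\mathbb E_p\,\mathrm{Cov}\big(\mathbb E[B_u\mid X_u],\,\mathbb E[B_v\mid X_v]\big).$$

Put $M=D^{1/2}CD^{1/2}/\mathrm{vol}(H)$, and define $M'$ and $M''$ in the same way. Then $\mathrm{tr}\,M\ge1/10$. By (1),
$$\|M'\|_F^2=\mathbb E_{u,v\sim\pi_H}(C'_{uv})^2\le\tfrac12\,\mathbb E_{u,v\sim\pi_H}I(X_u;X_v).$$
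By Lemma 3.3 and Jensen's inequality, $\sqrt r\,\|M'\|_F$ has expectation at most $1/20$ over Step 2.

Let $\Pi$ project onto the eigenvectors of $\mathcal L$ with eigenvalue below $\gamma$. Then $\mathcal L\succeq\gamma(I-\Pi)$ and $\|\Pi\|_F\le\sqrt r$. It follows that
$$\langle\mathcal L,M'\rangle\ge\gamma\big(\mathrm{tr}\,M'-\sqrt r\,\|M'\|_F\big).$$
Since $\mathcal L$ has unit diagonal, we also have $\langle\mathcal L,M''\rangle=\mathrm{tr}\,M''\ge\gamma\,\mathrm{tr}\,M''$. Adding the two bounds shows that $\langle\mathcal L,M\rangle$ has expectation at least $\gamma(1/10-1/20)=\gamma/20$.

On the other hand, each triplet contributes at most three edges to $H$. Since $\mathrm{Var}(B_u-B_v)\le\Pr[B_u\ne B_v]$, inequality (3) gives
$$\mathrm{vol}(H)\,\langle\mathcal L,M\rangle=\sum_{uv\in E(H)}\mathbb E_p\mathrm{Var}(B_u-B_v)\le465\sum_e\kappa_e.$$
Substituting $\mathrm{vol}(H)=6\rho m$ proves the lemma. ∎

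### 4.4 Analysis of Algorithm 1

*Proof of Theorem 2.* Conditioning preserves the objective in expectation, and padding preserves satisfied triplets. So the expected average of $1-\beta_e$ is at least $\mathrm{OPT}$.

Average Corollary 4.6 over the triplets and over Step 2. By Jensen's inequality and Lemma 4.8, the expected value of the output is at least
$$\frac{\mathrm{OPT}}3+\frac1{3456}\Big(\frac{\gamma\rho}{1550}\Big)^3\ge\frac{\mathrm{OPT}}3+10^{-14}(\gamma\rho)^3.\qquad∎$$

## 5 Triplets on General Graphs

We first treat unweighted instances, with running time measured in the number of triplets.

**Theorem 5.1.** For every $\alpha\in(0,1]$ there is $\theta\ge2^{-2^{O(1/\alpha)}}$ with the following property. Given a multiset $\mathcal C$ of $m$ triplets, one can find a tree of expected value at least $\mathrm{OPT}/3+\theta$ in time $n^{O(m^\alpha\log n)}\mathrm{poly}_\alpha(m)$.

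Throughout this section, $r=\max\{256,\lceil(6m)^\alpha\rceil\}$. For $W\subseteq V$, let $\mathcal C[W]$ be the multiset of triplets with all three leaves in $W$.

### 5.1 Removing Small Non-expanding Sets

The following is one round of the decomposition of [ABS15].

**Lemma 5.2.** Given $W\subseteq V$ and $\eta\in(0,1)$, one can find in time $\mathrm{poly}(m,1/\eta)$ disjoint sets $S_1,S_2,\ldots\subseteq W$ and a subgraph $H_W$ of the constraint graph of $\mathcal C[W]$ with the following properties. Write $|E(H_W)|=3\rho_W|\mathcal C[W]|$.

1. $|\mathcal C[S_j]|\le r^{-1/4}|\mathcal C[W]|$ for every $j$.
2. $\mathrm{rank}_\gamma(H_W)\le r$ for $\gamma=\alpha\eta^2/36$.
3. At most $(3\eta+\rho_W)|\mathcal C[W]|$ triplets of $\mathcal C[W]$ lie in no $\mathcal C[S_j]$.

*Proof.* Start with $H$ equal to the constraint graph of $\mathcal C[W]$. Run the search of Lemma A.1 with $\Lambda=6m$. Whenever it finds a set, record the set, delete its vertices from $H$, and repeat. Let $H_W$ be the graph that remains when the search fails or no edges are left. Since $\ln r\ge\alpha\ln\Lambda$, Lemma A.1 gives the second property.

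At the time of its deletion, a recorded set has volume at most $4r^{-1/2}\mathrm{vol}(H)\le r^{-1/4}\cdot6|\mathcal C[W]|$. Each triplet inside the set contributes $6$ to this volume. This gives the first property.

Summed over all deletions, the number of boundary edges is at most $\eta\cdot6|\mathcal C[W]|$. Consider a triplet that meets a recorded set but lies in none. It contributes two boundary edges to the first set it meets, so there are at most $3\eta|\mathcal C[W]|$ such triplets. A triplet that meets no recorded set has all three of its edges in $H_W$, so there are at most $\rho_W|\mathcal C[W]|$ of those. ∎

### 5.2 The Algorithm and Its Analysis

Let $k=\lceil4/\alpha\rceil$. Starting from $\eta_{k-1}=1/10$, define for decreasing $i$
$$\gamma_i=\frac{\alpha\eta_i^2}{36},\qquad \theta_i=10^{-14}(\gamma_i\eta_i)^3,\qquad\eta_{i-1}=\frac{\theta_i}{10}.$$
Then $\eta_{i-1}\le\eta_i/2$. Also $\ln(1/\eta_{i-1})=9\ln(1/\eta_i)+O(\ln(2/\alpha))$, so $\theta_0\ge2^{-2^{O(1/\alpha)}}$.

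> **Algorithm 2 (Decompose and round).**
>
> **Input:** A multiset $\mathcal C$ of triplets on $V$.
>
> **Output:** A rooted binary tree.
>
> **Operation:** Set $\mathcal P_0=\{V\}$. For $i=0,\dots,k-1$:
> 1. Apply Lemma 5.2 with parameter $\eta_i$ to each $W\in\mathcal P_i$. Let $\mathcal P_{i+1}$ consist of the resulting sets that contain at least one triplet.
> 2. For each $W\in\mathcal P_i$, apply Theorem 2 to the whole instance $\mathcal C[W]$, with the subgraph $H_W$.
> 3. Join the resulting trees and the remaining leaves into one tree $T_i$, keeping each of these trees as a subtree.
>
> Output the best of $T_0,\dots,T_{k-1}$.

*Proof of Theorem 5.1.* The sets in each $\mathcal P_i$ are disjoint. So there are at most $kn$ calls to Theorem 2, which gives the running time. Define
$$s_i=\sum_{W\in\mathcal P_i}\frac{|\mathcal C[W]|}m,\qquad\rho_i=\sum_{W\in\mathcal P_i}\frac{|\mathcal C[W]|}m\,\rho_W.$$
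We have $s_0=1$. A set in $\mathcal P_k$ would contain at most $mr^{-k/4}<1$ triplets, so $s_k=0$. Lemma 5.2 also gives
$$s_i-s_{i+1}\le3\eta_i+\rho_i.$$

If $\rho_i\le\eta_i$ held for all $i$, summing would give $1\le4\sum_i\eta_i\le8\eta_{k-1}=0.8$, which is false. Let $i$ be the first index with $\rho_i>\eta_i$. Then
$$1-s_i\le4\sum_{j<i}\eta_j\le0.8\,\theta_i.$$

Restricting an optimal tree to the sets of $\mathcal P_i$ shows that their optima together satisfy at least a fraction $\mathrm{OPT}-(1-s_i)$ of all triplets. By Theorem 2, the expected value of $T_i$ is therefore at least
$$\frac{\mathrm{OPT}-(1-s_i)}3+10^{-14}\gamma_i^3\sum_{W\in\mathcal P_i}\frac{|\mathcal C[W]|}m\,\rho_W^3.$$
The weights in the last sum add up to at most $1$. By Jensen's inequality, that sum is at least $\rho_i^3>\eta_i^3$. The expected value is thus at least
$$\frac{\mathrm{OPT}}3-\frac{0.8\,\theta_i}3+\theta_i\ge\frac{\mathrm{OPT}}3+\frac{\theta_0}2.$$
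Take $\theta=\theta_0/2$. ∎

*Proof of Theorem 1.* Let $\theta$ be the constant of Theorem 5.1 for $\alpha=\delta/4$. There are at most $n^3$ distinct triplets. Put $L=\lceil2n^3/\theta\rceil$, and replace each triplet of weight $x$ by $\lfloor xL\rfloor$ copies.

The rounding discards total weight at most $\theta/2$. So the normalized value of every tree changes by at most $\theta/2$. Theorem 5.1 then gives a tree whose expected value under the original weights is at least
$$\frac{\mathrm{OPT}-\theta/2}3+\theta-\frac\theta2=\frac{\mathrm{OPT}}3+\frac\theta3.$$
The multiset has $m=O_\delta(n^3)$ triplets. The running time is therefore $\exp\big(O_\delta(n^{3\delta/4}\log^2n)\big)\le2^{O_\delta(n^\delta)}$. Take $\varepsilon(\delta)=\theta/3$. ∎

## A  A Lemma from [ABS15]

Arora, Barak and Steurer showed that a graph with many small Laplacian eigenvalues has a small non-expanding set. We give their random-walk argument in the form we need for irregular multigraphs.

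**Lemma A.1.** Let $H$ be a loopless multigraph with $\mathrm{vol}(H)\le\Lambda$, where $\Lambda\ge6$. Let $\eta\in(0,1)$ and $r\ge2$, and let
$$0<\gamma\le\min\Big\{1,\ \frac{\eta^2\ln r}{36\ln\Lambda}\Big\}.$$
There is a search, running in time $\mathrm{poly}(\Lambda,1/\eta)$, for a nonempty vertex set $S$ with
$$\mathrm{vol}(S)\le4r^{-1/2}\,\mathrm{vol}(H)\qquad\text{and}\qquad|\partial S|\le\eta\,\mathrm{vol}(S).$$
It succeeds whenever $\mathrm{rank}_\gamma(H)>r$.

*Proof.* Let $A=I-\mathcal L/2$. This matrix has nonnegative entries, and its eigenvalues lie in $[0,1]$. Put $T=\lceil8\eta^{-2}\ln\Lambda\rceil\le9\eta^{-2}\ln\Lambda$. The search tests every superlevel set of every vector $D^{-1/2}A^te_u$ with $t<T$.

Suppose $\mathrm{rank}_\gamma(H)>r$. Then
$$\mathrm{tr}\,A^{2T}\ge r(1-\gamma/2)^{2T}\ge re^{-2\gamma T}\ge\sqrt r.$$
So some vertex $u$ satisfies $\|A^Te_u\|^2\ge\sqrt r\,d_u/\mathrm{vol}(H)\ge1/\Lambda$.

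The squared norms $\|A^te_u\|^2$ are nonincreasing in $t$ and start at $1$. Hence, for some $t<T$, the vector $g=A^te_u$ satisfies
$$\|Ag\|^2\ge\Lambda^{-1/T}\|g\|^2\ge(1-\eta^2/8)\|g\|^2.$$
Since $A\succeq A^2$, this gives $\langle g,\mathcal Lg\rangle\le\eta^2\|g\|^2/4$.

Put $x=D^{-1/2}g\ge0$. Since $A$ fixes the vector $(\sqrt{d_v})_v$, we have
$$F_1:=\sum_vd_vx_v=\sqrt{d_u},\qquad F_2:=\sum_vd_vx_v^2=\|g\|^2\ge\frac{\sqrt r\,d_u}{\mathrm{vol}(H)}.$$
Let $\tau=F_2/(4F_1)$ and $y=\max(x-\tau,0)$. The support of $y$ has volume at most $F_1/\tau\le4r^{-1/2}\mathrm{vol}(H)$. Moreover,
$$\sum_vd_vy_v^2\ge F_2-2\tau F_1=\frac{F_2}2,\qquad\sum_{vv'\in E}(y_v-y_{v'})^2\le\langle g,\mathcal Lg\rangle\le\frac{\eta^2F_2}4.$$
By Cauchy–Schwarz,
$$\sum_{vv'\in E}|y_v^2-y_{v'}^2|\le\Big(\sum_{vv'\in E}(y_v-y_{v'})^2\Big)^{1/2}\Big(2\sum_vd_vy_v^2\Big)^{1/2}\le\eta\sum_vd_vy_v^2.$$
For $S_s=\{v:y_v^2>s\}$, the left side equals $\int_0^\infty|\partial S_s|\,ds$ and the right side equals $\eta\int_0^\infty\mathrm{vol}(S_s)\,ds$. So some nonempty $S_s$ has $|\partial S_s|\le\eta\,\mathrm{vol}(S_s)$. This is a superlevel set of $x$ contained in the support of $y$, so the search finds a set as required. ∎
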